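\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,hyperref}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\PP{\mathbb P}
\newcommand\LL{\mathbb L}
\newcommand\cO{\mathcal O}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}
\newcommand\fM{\mathfrak M}
\newcommand\bM{\mathbf M}
\newcommand\bW{\mathbf W}
\newcommand\bF{\mathbf F}
\newcommand\sH{\mathsf H}
\newcommand\Mbar{\overline{\mathcal M}}
\newcommand\wtil{\widetilde}
\newcommand\what{\widehat}
\newcommand\vir{\mathrm{vir}}
\newcommand\st{\mathrm{st}}
\newcommand\UI{U_{\mathrm I}}
\newcommand\UII{U_{\mathrm{II}}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\wt}{wt}
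\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\title[A derived blow-up formula]{A derived blow-up formula for genus-zero stable maps and its exact range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the derived moduli stacks of genus-zero stable maps to a smooth projective variety $X$ and to its blow-up along an arbitrary smooth center $Z$. For an explicit boundary divisor $\cD$, we prove that the natural morphism $\cO\to R\pi_*\cO(\cD)$ is an isomorphism at a stable map if and only if each connected subcurve mapping into $Z$ satisfies one numerical inequality. In particular, it is an isomorphism for all curve classes exactly when $Z$ is positive.

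This lifts the pushforward formula of Lee and Yun \cite{LY26} from Chow groups to the derived category. We also lift their vanishing theorem, and prove both cycle identities under a weaker hypothesis. An example shows that the twist by $\cD$ cannot be omitted, even in $K$-theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic question in Gromov--Witten theory is how much of the theory is preserved by a blow-up. Let $X$ be a smooth complex projective variety, and let $Z\subset X$ be a smooth connected subvariety of codimension $r\ge2$ with normal bundle $N$. Write $\pi:\wtil X\to X$ for the blow-up, $E$ for the exceptional divisor, and $\ell$ for the class of a line in a fiber of $E\to Z$.

A curve of class $\beta\in H_2(X;\Z)$ that misses $Z$ lifts to a curve of class $\pi^!\beta$. If general curves miss $Z$, the induced morphism $\pi$ of moduli spaces should behave like a birational morphism, and one expects
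\begin{equation}\label{eq:cycle}
\pi_*[\Mbar_{0,k}(\wtil X,\pi^!\beta)]^{\vir}=[\Mbar_{0,k}(X,\beta)]^{\vir}.
\end{equation}
A proper birational morphism of smooth varieties also satisfies the much stronger identity $R\pi_*\cO=\cO$. Moduli spaces of stable maps have derived enhancements, so it makes sense to look for such an identity behind \eqref{eq:cycle}.

The following definition describes where general curves fail to miss $Z$ in the virtual sense. A \emph{subcurve} $B\subset C$ is a nonempty connected union of irreducible components. We write $b(B)$ for the number of nodes at which $B$ meets the other components.

\begin{defn}\label{defn:excessive}
Let $f:C\to X$ be a genus-zero stable map. For a subcurve $B$ with $f(B)\subset Z$, put
\[
\kappa(B)=r+c_1(N)\cdot f_*[B]+b(B).
\]
We call $B$ excessive if $\kappa(B)\le0$. We denote by $\Sigma\subset\Mbar_{0,k}(X,\beta)$ the locus of maps having an excessive subcurve.
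\end{defn}

The number $\kappa(B)$ is the virtual codimension of the deformations of $f$ that keep $B$ inside $Z$. It is unchanged when $B$ specializes, so $\Sigma$ is closed.

\begin{rmk}
We assume throughout that $\Mbar_{0,k}(X,\beta)\neq\emptyset$; in particular $\beta\ne0$ or $k\ge3$. Chow groups have rational coefficients.
\end{rmk}

\subsection{Previous results}
Gathmann \cite{Gat01} proved \eqref{eq:cycle} for point blow-ups of convex varieties, and Lai \cite{Lai09} proved it for a class of centers with convex normal bundle. Hu \cite{Hu00} obtained numerical versions by symplectic methods. The center $Z$ is called \emph{positive} if
\begin{equation}\label{eq:positive}
r+c_1(N)\cdot f_*[\PP^1]>0\quad\text{for every morphism } f:\PP^1\to Z.
\end{equation}
Chen and Du \cite{CD23} proved the numerical form of \eqref{eq:cycle} for positive centers. The closest result to ours is its cycle-level refinement \cite[Theorems 2.6 and 3.3]{LY26}.

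\begin{thm}[Lee--Yun]\label{thm:LY}
If $Z$ is positive, then \eqref{eq:cycle} holds, and
\begin{equation}\label{eq:cyclevanishing}
\pi_*[\Mbar_{0,k}(\wtil X,\pi^!\beta+M\ell)]^{\vir}=0\quad\text{for } M>0.
\end{equation}
\end{thm}

According to \cite[Remark 3.4]{LY26}, Chen, Du and Fan \cite{CDF26} also proved \eqref{eq:cyclevanishing} for positive centers, by means of root stacks.

Identities of derived structure sheaves are known in two neighboring situations. Kern, Mann, Manolache and Picciotto \cite{KMMP22} proved one for the contraction from stable maps to quasimaps to projective space. Zhao \cite{Zha23} proved one for the derived blow-up of a quasi-smooth stack along a quasi-smooth center of positive virtual codimension. In our situation the identity $R\pi_*\cO=\cO$ turns out to be false, and it has to be corrected by a boundary divisor.

\subsection{Summary of results}
Let $\bM$ and $\wtil\bM$ be the derived enhancements of $\Mbar_{0,k}(X,\beta)$ and $\Mbar_{0,k}(\wtil X,\pi^!\beta+M\ell)$, where $M\ge0$. For $M=0$, let $\Delta_m$ be the virtual boundary divisor on $\wtil\bM$ of nodes whose two sides have $E$-degrees $m$ and $-m$. For $M>0$ and $k\geq1$, we ask instead that the side without the first marking have $E$-degree $\pm m$. Put
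\begin{equation}\label{eq:D}
\cD=\sum_{m\ge2}\binom m2\Delta_m .
\end{equation}
We prove the following with no assumption on $N$.

\begin{enumerate}
\item For $M=0$, the canonical section of $\cO(\cD)$ gives a morphism
\[
\varepsilon:\cO_{\bM}\longrightarrow R\pi_*\cO_{\wtil\bM}(\cD).
\]
It is an isomorphism at a point $f$ \emph{if and only if} $f\notin\Sigma$.
\item For $M>0$ and $k\ge1$, let $\LL_1$ be the cotangent line at the first marking. On $\bM\setminus\Sigma$ we have
\[
R\pi_*\Bigl(\cO_{\wtil\bM}(\cD)\otimes\LL_1^{-\binom{M+1}2}\Bigr)=0.
\]
\item The identities \eqref{eq:cycle} and \eqref{eq:cyclevanishing} hold in $A_*(\Mbar_{0,k}(X,\beta)\setminus\Sigma)$.
\end{enumerate}
These are Theorems~\ref{thm:main}, \ref{thm:vanishing} and \ref{thm:cycles}. A positive center has $\Sigma=\emptyset$, so (3) contains Theorem~\ref{thm:LY}, while (1) and (2) lift it to the derived category. At that level positivity is also necessary: $\varepsilon$ is an isomorphism for all $\beta$ and $k$ if and only if $Z$ is positive (Corollary~\ref{cor:positive}). Example~\ref{exam:twist} gives a positive center with $\chi(\cO_{\wtil\bM})=3$ and $\chi(\cO_\bM)=1$, so the twist is needed.

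\begin{rmk}
For a given class $\beta$, the condition $\Sigma=\emptyset$ is strictly weaker than positivity. For instance, it holds if $Z\cong\PP^1$, $-r<\deg N<0$, and $\deg\beta<2\deg Z$ for some polarization of $X$.
\end{rmk}

\noindent\textit{Idea of the proof.}
As in \cite{CD23,Iri23,LY26}, we use stable maps to $W=\Bl_{Z\times\{0\}}(X\times\PP^1)$ as a master space. We first take a root of large order along $\wtil X\subset W$. The idea of using root stacks to balance the fixed graphs is due to Chen, Du and Fan \cite{CDF26}. In place of the localization formula, we show that local cohomology along the attracting sets has no invariant part. This is the method of Teleman \cite{Tel00}, extended to derived stacks by Halpern-Leistner \cite{HL20}.

Flowing in one direction identifies the invariant pushforward of $\cO(\cD)$ from the master space with $\cO_\bM$, for every $Z$. Here $\cD$ cancels the determinant of the obstructions coming from multiple covers of lines, much like a level structure in quantum $K$-theory \cite{RZ18}. Weights alone do not give the vanishing, and we also use the finite automorphisms of the fixed maps. Flowing in the other direction identifies the same complex with $R\pi_*\cO(\cD)$ outside $\Sigma$. For the converse, we deform a linear model of a map in $\Sigma$ until it has no lift to the blow-up.

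\medskip
We do not treat positive genus or $M<0$, and we claim no converse to (2) or (3).

\section{Proof of the derived blow-up formula}\label{sec:proof}

We handle all classes $\wtil\beta=\pi^!\beta+M\ell$ with $M\ge0$ together. The markings are $x_1,\dots,x_k$, and we assume $k\ge1$ when $M>0$.

\subsection{Derived moduli stacks and the boundary divisor}\label{sec:derived}
For a smooth target $Y$, the derived stack of stable maps is an open substack of the derived mapping stack over the stack of prestable curves \cite{STV15}. It is quasi-smooth, and its tangent complex relative to the stack of curves is $R\Gamma(C,f^*T_Y)$. The same construction over the stack of twisted curves \cite{Ols07} applies to orbifold targets.

Fix a polarization of $X$. Let $\fM^{\N}$ be the stack of $k$-marked genus-zero prestable curves whose components carry nonnegative integer labels with sum $\deg\beta$. Labels add when a node is smoothed. This stack is \'etale over $\fM_{0,k}$; see \cite{Cos06}. Let $\fM^{\st}$ be the open substack on which each component with label zero has at least three special points.

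Stabilization gives a morphism $\fM^\N\to\fM^{\st}$ and a contraction $c:\wtil C\to C$ of universal curves with $Rc_*\cO=\cO$. Composition with $c$ is an open immersion of derived stacks of maps to $X$. Indeed, it is one on truncations, and it preserves tangent complexes by the projection formula. The same holds for the map from a twisted curve to its coarse space. We thus obtain $\pi:\wtil\bM\to\bM$. Moreover, $\wtil\bM$ is open in the derived stack of lifts of $f\circ c$ to $\wtil X$, formed over $\bM\times_{\fM^\st}\fM^\N$.

Define $\fM^\Z$ in the same way, with arbitrary integer labels of sum $-M$. For a node $\nu$, let $m_\nu$ be the absolute value of the sum of the labels on the side of $\nu$ not containing $x_1$. If $M=0$, either side may be used. Let $\Delta_m\subset\fM^\Z$ be the boundary divisor of nodes with $m_\nu=m$. Define $\cD$ by \eqref{eq:D}, and put
\[
\cL=\cO(\cD)\otimes\LL_1^{-\binom{M+1}2}.
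\]
Labeling by $E$-degrees maps $\wtil\bM$ to $\fM^\Z$. We keep the same notation for pullbacks.

\subsection{The master space}
Let $\C^*$ act on $\PP^1$ with tangent weight $-1$ at $0$, and hence on $W$. The fiber of $W$ over $0$ is $\wtil X\cup\what E$, where $\what E=\PP(N\oplus1)$. There are three fixed components:
\begin{itemize}
\item the fiber $X_\infty$ over $\infty$, with trivial normal bundle of weight $1$;
\item $\wtil X$, with normal bundle $\cO(-E)$ of weight $-1$;
\item $Z_*=\PP(0\oplus1)$, whose normal bundle is the sum of $N$ in weight $1$ and $\cO$ in weight $-1$.
\end{itemize}

Only finitely many integers occur as $\what E$-degrees of subcurves of stable maps to $W$ of class $\wtil\beta$. Choose a prime $n>M$ such that
\begin{equation}\label{eq:n}
n>M+|a|\quad\text{for each such integer }a.
\end{equation}
Let $\cW$ be the $n$-th root stack of $W$ along $\wtil X$, with the induced action. It carries a line bundle $A$ with $A^{n}=\cO(\wtil X)$ and an invariant section $y$ of $A$. The zero locus $\cG$ of $y$ is a $\mu_n$-gerbe over $\wtil X$.

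Our master space $\bW$ is the derived stack of $k$-marked genus-zero twisted stable maps to $\cW$ of class $\wtil\beta$. If $M>0$, we require $A$ to have age $M/n$ at $x_1$. All other markings are untwisted, and marked gerbes are not trivialized. The stack $\bW$ is proper, and quasi-finite over the stack of stable maps to $W$ \cite{AV02}. Embed $W$ equivariantly in a projective space. The coarse space of genus-zero stable maps to that space is normal and projective. Therefore the truncation of $\bW$ has an equivariant quasi-finite morphism to a projective space with linear action.

We have invariant morphisms $p:\bW\to\bM$ and $\bW\to\fM^\Z$. The second takes the coarse curve, labeled by $\what E$-degrees. Thus $\cL$ is an equivariant line bundle on $\bW$. For an invariant open substack $U\subset\bW$, put
\[
\cP(U)=\bigl(R(p|_U)_*\cL\bigr)^{\C^*}.
\]

Let $\UI\subset\bW$ consist of the maps avoiding the fiber over $0$. Let $\UII$ consist of the maps avoiding $X_\infty$ and the proper transform of $Z\times\PP^1$.

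\begin{lem}\label{lem:open}
\textup{(1)} The substack $\UI$ consists of the points whose limit as $\lambda\to0$ is a map to $X_\infty$. It is empty if $M>0$. If $M=0$, the canonical section of $\cL$ induces $\cO_\bM\simeq\cP(\UI)$.

\textup{(2)} The substack $\UII$ consists of the points whose limit as $\lambda\to\infty$ is a map to $\cG$. Pullback induces $R\pi_*\cL\simeq\cP(\UII)$.
\end{lem}

\begin{proof}
(1) These are maps to $X\times\mathbb A^1$, and all their $\what E$-degrees vanish. So $M=0$, and the canonical section trivializes $\cL$. In genus zero $\UI=\bM\times\mathbb A^1$, with $\C^*$ scaling $\mathbb A^1$.

(2) These are maps to the total space of $A|_\cG$. Let $\bF$ be the derived stack of twisted stable maps to $\cG$ with our discrete data. Then $\UII$ is the relative spectrum over $\bF$ of $\Sym(R\Gamma(\cC,A)^\vee)$. After passing to the $n$-fold cover of $\C^*$, the action scales the fibers. This proves the assertion on limits, and shows that the invariant part of this algebra is $\cO_\bF$.

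The morphism $q:\bF\to\wtil\bM$ is a base change of the morphism $(\cC,A)\mapsto(C,A^n)$ between smooth stacks of curves with a line bundle. On a genus-zero curve the root and the twisted structure are unique up to isomorphism. The latter morphism is a $\mu_n$-gerbe over the stack obtained by taking $n$-th roots of the smoothing parameters of the twisted nodes; see \cite[Section 3]{AJT15}. Hence
\begin{equation}\label{eq:gerbe}
Rq_*\cO_\bF=\cO_{\wtil\bM},\qquad q_*[\bF]^\vir=\tfrac1n[\wtil\bM]^\vir .
\end{equation}
Since $\cL|_{\UII}$ is pulled back from $\wtil\bM$, the projection formula concludes the proof.
\end{proof}

\subsection{Characters at the fixed loci}
As in \cite{LY26}, we call a fixed map of Type I, II or III if its image lies in $X_\infty$, $\cG$ or $Z_*$, respectively, and of Type IV otherwise.

Let $x=(g:\cC\to\cW)$ be a fixed map not of Type I. It has degree zero over $\PP^1$, so it is described by a bipartite tree with vertex set $V_0\sqcup V_*$. The vertices $v\in V_0$ and $u\in V_*$ index the connected components $C_v$ of $g^{-1}(\cG)$ and $C_u$ of $g^{-1}(Z_*)$. We take these reduced, and they may be points. An edge $e$ indexes a component $C_e$ covering a line in a fiber of $\what E\to Z$ that joins $Z_*$ to $E$. The cover has degree $d_e$ and is totally ramified at both ends. Types II and III are the trees with one vertex.

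We write $\val$ for the number of edges at a vertex. The \emph{star} of $v\in V_0$ is the union of $C_v$ and its adjacent edges. Put $M_v=M$ if $x_1\in C_v$, and $M_v=0$ otherwise.

\begin{lem}\label{lem:balance}
The star of $v\in V_0$ has $\what E$-degree $-M_v$. If $C_v$ is a curve, then $\chi(C_v,A)=1-\val(v)$. If $C_v$ is a point, then $M>0$, $C_v=x_1$, and the unique edge at $v$ has degree $M$.
\end{lem}

\begin{proof}
An edge has $\what E$-degree $-d_e$, so $0<d_e<n$. Its end over $\cG$ is therefore a $\mu_n$-point at which $A$ has age $d_e/n$. If two edges met there, balancedness of the node would give $d_e+d_{e'}=n$, contradicting \eqref{eq:n}. So if $C_v$ is a point, it is the twisted marking, and $d_e=M$.

Suppose $C_v$ is a curve, and let $a$ be the $\what E$-degree of its star. Then $\deg A|_{C_v}=-(a+\sum_{e\ni v}d_e)/n$. The age of $A|_{C_v}$ at its intersection with $C_e$ is $1-d_e/n$. Orbifold Riemann--Roch \cite[Theorem 7.2.1]{AGV08} says that $\chi$ is $1+\deg$ minus the sum of the ages at the marked points. Thus
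\[
\chi(C_v,A)=1-\val(v)-\frac{a+M_v}n .
\]
This is an integer, so $a+M_v=0$ by \eqref{eq:n}.
\end{proof}

If some $C_v$ is a point, we denote its edge by $e_1$. The other end of $C_{e_1}$ is a node, since otherwise $\beta=0$ and $k\le2$. Terms involving $e_1$ are to be omitted when there is no such edge.

Consider the diagonalizable group
\[
\sH=\bigl\{(\theta,(\zeta_v)_{v\in V_0},(\eta_e)_e)\ \big|\ \zeta_v^n=\theta,\ \ \eta_e^{d_e}=\zeta_v\text{ for }e\ni v\bigr\},
\]
with all coordinates in $\C^*$. Near its end over $\cG$, the curve $C_e$ has an orbifold coordinate $z$ with $y=z^{d_e}$. Let $\sH$ act on the target through $\theta$, on $C_e$ by $z\mapsto\eta_e^{-1}z$, and trivially on all $C_u$ and $C_v$. Lift the action to $g^*A$ so that it preserves $y$ and is multiplication by $\zeta_v^{-1}$ over $C_v$. These prescriptions agree at the nodes. They define a homomorphism from $\sH$ to the stabilizer of $x$ in $[\bW/\C^*]$. Since $p$ contracts the edges, $\sH$ acts trivially on $p(x)$.

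From now on we regard $\theta,\zeta_v,\eta_e$ as characters of $\sH$, written additively. Put $\tau_e=n\eta_e$, so that $d_e\tau_e=\theta$. Every character has a rational weight, normalized by $\wt\theta=1$. Let $Q$ be the monoid generated by $\theta$, the $\zeta_v$ and the $\eta_e$.

Let $T_x$ be the tangent complex of $\bW$ at $x$, and let $T_x^\pm$ be its parts of positive and negative weight. For $u\in V_*$, put $\chi_u=r+c_1(N)\cdot g_*[C_u]$, and define an element of the representation ring by
\[
S_u=\begin{cases}
\sum_{e\ni u}[\tau_e]&\text{if $C_u$ is a curve},\\
[\tau_e+\tau_{e'}]&\text{if $C_u$ is a node joining $C_e$ and $C_{e'}$},\\
0&\text{if $C_u$ is a marking},\\
-[\tau_e]&\text{if $C_u$ is an unmarked smooth point of $C_e$}.
\end{cases}
\]

\begin{lem}\label{lem:characters}
Every character occurring in the cohomology of $T_x$ lies in $Q\cup(-Q)$. In the representation ring of $\sH$,
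\begin{align*}
T_x^-&=(1-|V_0|)[-\theta]+\sum_{v\in V_0}(1-\val(v))[-\zeta_v]+\sum_{e\ne e_1}[-\eta_e]-\sum_e\sum_{i=1}^{d_e-1}[-i\tau_e],\\
T_x^+&=\sum_{u\in V_*}\bigl(\chi_u[\theta]+S_u\bigr)+r\sum_e\sum_{i=1}^{d_e-1}[i\tau_e].
\end{align*}
The character of the fiber of $\cL$ is
\[
\cL_x=-\sum_e\binom{d_e}2\tau_e-M\tau_{e_1}.
\]
\end{lem}

\begin{proof}
The complex $T_x$ is an extension of the tangent complex of the stack of twisted curves by $R\Gamma(\cC,g^*T_\cW)$. We compute the latter by separating the edges from the vertices. The terms with nontrivial characters are as follows.

\emph{Vertices.} A curve $C_v$ contributes $R\Gamma(C_v,A)$, with character $-\zeta_v$ and rank $1-\val(v)$. A point $C_v$ contributes nothing, and has $\val(v)=1$. Each $C_u$ contributes $\chi_u[\theta]+[-\theta]$.

\emph{Matching conditions.} At the end of each edge over $Z_*$ we subtract $r[\theta]+[-\theta]$. Together with the preceding term, this is also correct when $C_u$ is a point. At the end over $\cG$ we subtract nothing, because the fiber of $A$ has no $\mu_n$-invariants.

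\emph{Edges.} The normal bundle of the line is filtered by $\cO(1)^{r-1}$, a trivial bundle of weight zero, and $\cO(\what E)=\cO(-1)$. All have weight zero at the end on $E$. The tangent bundle of the orbifold line is $\cO(1)\otimes A$, whose pullback to $C_e$ has the same cohomology as that of $\cO(1)$, since $d_e<n$. So we get $r\sum_{i=1}^{d_e}[i\tau_e]$ in $H^0$ and $\sum_{i=1}^{d_e-1}[-i\tau_e]$ in $H^1$.

\emph{The curve.} Smoothing the twisted node of an edge $e\ne e_1$ contributes $[-\eta_e]$. Smoothings of nodes at the ends over $Z_*$, and infinitesimal automorphisms moving an unmarked end, contribute $\sum_uS_u$.

All these characters lie in $Q\cup(-Q)$. There are $|V_0|+|V_*|-1$ edges, and adding the terms gives $T_x^\pm$.

Only nodes lying on edges contribute to the character of $\cO(\cD)$. At such a node over $Z_*$, each side is a union of stars and of pieces $C_u$, and the latter have $\what E$-degree zero. So $m_\nu=0$ by Lemma~\ref{lem:balance}. At the node of $C_e$ over $\cG$, the side containing $C_e$ consists of $C_e$, whole stars and pieces $C_u$. The same lemma gives $m_\nu=d_e$. The smoothing line of this node on the coarse curve has character $-\tau_e$. Finally, for $M>0$ the character of $\LL_1^{-1}$ is $-\tau_{e_1}$ if $e_1$ exists, and is trivial otherwise. Since $\binom{M+1}2=\binom M2+M$, the formula for $\cL_x$ follows.
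\end{proof}

\subsection{Vanishing of the correction terms}
We now verify the hypotheses of Proposition~\ref{prop:local} for the two directions of the flow. The first verification does not involve $N$.

\begin{lem}\label{lem:first}
If $x$ is not of Type I, then $\cL_x+\det T_x^-\notin Q$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:characters}, the binomial terms cancel:
\[
\cL_x+\det T_x^-=(|V_0|-1)\theta+\sum_v(\val(v)-1)\zeta_v-\sum_{e\neq e_1}\eta_e-nM\eta_{e_1}.
\]
If this character lay in $Q$, there would be a relation
\[
a\theta+\sum_va_v\zeta_v+\sum_ea_e\eta_e=0
\]
with integers $a\ge1-|V_0|$, $a_v\ge1-\val(v)$ and $a_e\ge1$. Restricting to the subgroup $\mu_{d_e}\subset\sH$ on which only $\eta_e$ is nontrivial gives $d_e\mid a_e$. The relation becomes
\[
a\theta+\sum_vs_v\zeta_v=0,\qquad s_v=a_v+\sum_{e\ni v}\frac{a_e}{d_e}\ge1 .
\]
For each $v$, there is an element of $\sH$ on which $\zeta_v$ is a primitive $n$-th root of unity, while $\theta$ and the other $\zeta_{v'}$ are trivial. Hence $n\mid s_v$. The left side therefore has weight $a+\sum_vs_v/n\ge a+|V_0|\ge1$, a contradiction.
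\end{proof}

\begin{lem}\label{lem:second}
If $x$ is of Type III or IV and $p(x)\notin\Sigma$, then
\[
\wt(\cL_x+\det T_x^+)>0\qquad\text{and}\qquad\rk T_x^++\rk T_x^-\ge2 .
\]
\end{lem}

\begin{proof}
For $u\in V_*$, let $\iota_u=1$ if $e_1$ is incident to $u$, and $\iota_u=0$ otherwise. Put $\rho_u=\chi_u+\rk S_u-\iota_u$. Lemma~\ref{lem:characters} gives
\begin{align*}
\rk T_x^++\rk T_x^-&=1+(r-1)\sum_e(d_e-1)+\sum_u\rho_u,\\
\wt(\cL_x+\det T_x^+)&=\sum_u\Bigl(\chi_u-\iota_u+\wt\det S_u+(r-1)\sum_{e\ni u}\frac{d_e-1}2\Bigr).
\end{align*}
For every positive integer $d$ we have $\frac1d+\frac{d-1}2\ge1$ and $-\frac1d\geq-1$. So, in each of the four cases defining $S_u$, the summand in the second line is at least $\rho_u$. Since $V_*\ne\emptyset$, it suffices to show that $\rho_u\ge1$.

If $C_u$ is a point, then $\chi_u=r$, and $\iota_u=0$ unless $C_u$ is a node. Hence $\rho_u\ge r-1$. If $C_u$ is a curve contracted to a point of the domain $C$ of $p(x)$, then $\chi_u=r$ and $\rho_u\ge r$.

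Otherwise, the image of $C_u$ is a subcurve $B\subset C$ mapping into $Z$, with the same $N$-degree. The closure of $\cC\setminus C_u$ has $\val(u)$ connected components. Their images are connected and cover the $b(B)$ connected components of the closure of $C\setminus B$. If $\iota_u=1$, one of them is $C_{e_1}$, whose image is a point. Therefore $\val(u)-\iota_u\ge b(B)$, and $\rho_u\ge\kappa(B)\ge1$.
\end{proof}

\begin{prop}\label{prop:restrict}
The restriction $\cP(\bW)\to\cP(\UI)$ is an isomorphism on $\bM$. The restriction $\cP(\bW)\to\cP(\UII)$ is an isomorphism on $\bM\setminus\Sigma$.
\end{prop}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:local} and Lemmas~\ref{lem:open}, \ref{lem:characters} and \ref{lem:first}.

For the second, apply Proposition~\ref{prop:local} over $\bM\setminus\Sigma$ to the inverse action and the monoid $-Q$. We need $\cL_x+\det T_x^+\notin-Q$ at fixed points not of Type II. For Types III and IV this follows from Lemma~\ref{lem:second}. For Type I, take $\sH=\C^*$ and $Q=\N\theta$. Then $\cL_x$ is trivial, and the moving part of $T_x$ is the single line $[\theta]$.
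\end{proof}

\subsection{Maps with an excessive subcurve}
In this subsection $M=0$. To study a point of $\Sigma$, we replace the stable map by a linear object that is easier to deform.

A \emph{triple} $(C,\cV,s)$ consists of a curve $C\in\fM^\st$, a vector bundle $\cV$ of rank $r$ on $C$, and a section $s$. Let $\Bl_sC$ be the derived zero locus, in the bundle of lines $\PP(\cV)$, of the induced section of $\cV/\cO(-1)$. A \emph{lift} of the triple is a curve $\wtil C\in\fM^\N$ with stabilization $C$, together with a stable map $\wtil C\to\Bl_sC$ over $C$ along which $\cO(-1)$ has total degree zero.

For a family of triples over a scheme $T$ of finite type, the lifts form a derived stack $\pi_T:\wtil\bM_T\to T$, constructed as in Section~\ref{sec:derived}. It is proper over $T$. Indeed, its truncation parametrizes genus-zero stable maps to the fibers of the projective $T$-scheme underlying $\Bl_sC$, of degree one over each component of $C$ and degree zero for $\cO(-1)$, with markings over those of $C$. The degrees of $\cO(-1)$ define $\cO(\cD)$ and a morphism $\varepsilon_T:\cO_T\to R\pi_{T*}\cO(\cD)$. These constructions commute with derived base change.

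\begin{lem}\label{lem:model}
For every stable map $f:C\to X$ there is a triple $(C,\cV,s)$ with $s^{-1}(0)=f^{-1}(Z)$ and $\cV\cong f^*N$ on this locus, such that $\varepsilon_{\Spec\C}$ is the derived fiber of $\varepsilon$ at $f$.
\end{lem}

\begin{proof}
Any finite subset of $X$ has an affine neighborhood on which the ideal of $Z$ has $r$ generators. Choose a point on each component of $C$, and let $X_1$ be such a neighborhood of the set $F$ of their images. Then $C_1=f^{-1}(X_1)$ has finite complement. Let $X_2$ be such a neighborhood of $F\cup f(C\setminus C_1)$.

Over a semilocal ring, two systems of $r$ generators of a module differ by an invertible matrix. So our two systems differ by an invertible matrix on an open set $X_{12}\subset X_1\cap X_2$ containing $F$. Glue $X_1$ and $X_2$ along $X_{12}$. We obtain a possibly nonseparated scheme $X'$, \'etale over $X$, on which the preimage of $Z$ is cut out by a regular section of a rank $r$ bundle. The open cover of $C$ by $C_1$ and $f^{-1}(X_{12})\cup(C\setminus C_1)$ gives a lift of $f$ to $X'$. Let $(\cV,s)$ be the pullback of the bundle and its section.

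The derived fiber product $C\times_X\wtil X$ is then $\Bl_sC$, and $\cO(E)$ corresponds to $\cO(-1)$. By Section~\ref{sec:derived}, the derived fiber of $\pi$ at $f$ is the stack of lifts of this triple. The lemma follows by base change.
\end{proof}

Call a subcurve $B$ of a triple \emph{null} if $s|_B=0$, and put $\kappa(B)=\chi(\cV|_B)+b(B)$. A null subcurve with $\kappa(B)\le0$ is again called excessive. This agrees with Definition~\ref{defn:excessive} under Lemma~\ref{lem:model}.

\begin{lem}\label{lem:deform}
In the classical stack of triples, a triple with an excessive subcurve lies in the closure of the set of triples having no lift.
\end{lem}

\begin{proof}
\emph{Step 1: simplifying the curve.} Fix $\deg\cV$, and let $\delta$ be the sum of $\chi(\cV)$ and the dimension of the smooth stack of pairs $(C,\cV)$. Let $B_1,\dots,B_m$ be disjoint null subcurves of a triple, and let $I$ be the ideal of their union. We use two dimension counts.
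\begin{itemize}
\item[(a)] The deformations that preserve the boundary nodes of the $B_i$ and keep the $B_i$ null have dimension at least $\delta-\sum\kappa(B_i)$. Indeed, the nodes impose $\sum b(B_i)$ conditions. The section $s$ then ranges over the kernel of a two-term complex of vector bundles computing $R\Gamma(\cV\otimes I)$, which has rank $\chi(\cV)-\sum\chi(\cV|_{B_i})$.
\item[(b)] Suppose the $B_i$ are all the maximal null subcurves, and $C$ has $h$ nodes besides their boundary nodes. Then the triples with the same dual graph and the same null components have dimension exactly $\delta-\sum\kappa(B_i)-h$. Indeed, on a fixed curve their deformations are governed by the complex $\mathcal End\,\cV\to\cV\otimes I$ given by evaluation on $s$. Its cokernel has finite support, so its second hypercohomology vanishes and there are no obstructions.
\end{itemize}

Let $\mathfrak Z$ be the closure of the set of triples with an excessive subcurve. It suffices to treat a general point of an irreducible component of $\mathfrak Z$. Let $B_1,\dots,B_m$ be its maximal null subcurves. The dimension of $\mathfrak Z$ at this point is at most the number in (b). Applying (a) to one excessive subcurve gives $\sum\kappa(B_i)+h\le0$, so some $B_i$ is excessive. Applying (a) to the collection of all excessive $B_i$ then gives
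\[
\sum_{\kappa(B_i)>0}\kappa(B_i)+h\le0 .
\]
Hence every $B_i$ is excessive and $h=0$. In particular, each $B_i$ is irreducible, and each node joins some $B_i$ to a component that is not null.

\emph{Step 2: simplifying the bundle.} Now $s$ vanishes at every node, so we may deform $(\cV,s)$ on each component separately and reglue. On a component that is not null, regard $s$ as a section of $\cV(-\text{nodes})$. Near a zero, write $s=(z^a,0,\dots,0)$ in a local frame. Since $r\ge2$, we can deform it to $(z^a,t,0,\dots,0)$. For $z\ne0$ this is isomorphic to the constant family, so the deformation extends over the component. In this way we remove all zeros. On such a component, $s$ then spans a line subbundle of $\cV$ whose degree is the number of nodes on that component.

These subbundles determine a line in the fiber of $\cV$ at every node. Let $\cV_i\supset\cV|_{B_i}$ be the sheaf of sections with at most simple poles at the nodes, with polar parts in these lines. Then $\chi(\cV_i)=\kappa(B_i)\le0$, so a general deformation of $\cV_i$ on $B_i\cong\PP^1$ has no sections. By reversing the elementary modification, any deformation of $\cV_i$ comes from a deformation of $\cV|_{B_i}$ and the lines. Thus we may assume that $H^0(\cV_i)=0$ for all $i$.

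\emph{Step 3: this triple has no lift.} A lift determines, on each component $D$ of $C$, a line subbundle $P_D\subset\cV|_D$ containing $s$. The degrees of $P_D$ on the components that are not null add up to $\sum b(B_i)$. On components of $\wtil C$ contracted in $C$, the bundle $\cO(-1)$ has degree at most zero. Over a node where the two subbundles differ, its total degree is at most $-1$.

Let $J_i$ be the set of nodes of $B_i$ where the two subbundles agree. As the total degree is zero, we get
\[
\sum_i\bigl(\deg P_{B_i}+|J_i|\bigr)\ge0 .
\]
So for some $i$ the subsheaf $P_{B_i}(J_i)\subset\cV_i$ has nonnegative degree. This contradicts $H^0(\cV_i)=0$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
For any smooth center $Z$ and $M=0$, the cone of
\[
\varepsilon:\cO_\bM\longrightarrow R\pi_*\cO_{\wtil\bM}(\cD)
\]
has support exactly $\Sigma$.
\end{thm}

\begin{proof}
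The canonical section of $\cL=\cO(\cD)$ on $\bW$ is invariant, so it defines $\cO_\bM\to\cP(\bW)$. This is an isomorphism by Lemma~\ref{lem:open}(1) and Proposition~\ref{prop:restrict}. Its composite with $\cP(\bW)\to\cP(\UII)\simeq R\pi_*\cO(\cD)$ is $\varepsilon$. By Proposition~\ref{prop:restrict} again, $\varepsilon$ is an isomorphism outside $\Sigma$.

Suppose that $\varepsilon$ is an isomorphism at some $f\in\Sigma$. Take a smooth chart $T$ of finite type of the stack of triples, with a point $t_0$ representing the triple of Lemma~\ref{lem:model}. The cone of $\varepsilon_T$ is bounded above with coherent cohomology, and its derived fiber at $t_0$ vanishes. By Nakayama's lemma its stalk vanishes at $t_0$, hence at every generization of $t_0$.

By Lemma~\ref{lem:deform}, $t_0$ lies in the closure of the open set $T\setminus\pi_T(\wtil\bM_T)$. So it has a generization $t$ in this open set. The stalk of the cone at $t$ is $\cO_{T,t}[1]\ne0$, a contradiction.
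\end{proof}

\begin{coro}\label{cor:positive}
The morphism $\varepsilon$ is an isomorphism for all $\beta$ and $k$ if and only if $Z$ is positive. Whenever $\Sigma=\emptyset$, we have
\[
R\Gamma\bigl(\wtil\bM,\pi^*\mathcal F\otimes\cO(\cD)\bigr)\simeq R\Gamma(\bM,\mathcal F)
\]
for every perfect complex $\mathcal F$ on $\bM$, and $\pi_*(\cO(\cD)\otimes\cO^\vir)=\cO^\vir$ in the Grothendieck group of coherent sheaves on $\Mbar_{0,k}(X,\beta)$.
\end{coro}

\begin{proof}
If $Z$ is positive, applying \eqref{eq:positive} to multiple covers shows that $N$ has nonnegative degree on rational curves. So $\kappa(B)\ge r$ always. If $Z$ is not positive, a map violating \eqref{eq:positive} is a point of $\Sigma$ for its own class. The last assertions follow from the projection formula and the fact that $\cO^\vir$ is the class of the derived structure sheaf \cite{MR18}.
\end{proof}

\begin{exam}[Counterexample without the twist]\label{exam:twist}
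Let $X=\PP^2\times\PP^1$, and let $Z$ be the graph of the normalization $\PP^1\to\PP^2$ of a nodal cubic. Then $\deg N=9$, so $Z$ is positive. Let $\beta$ be the class of a fiber of $X\to\PP^2$, and let $k=M=0$. Then $\bM=\PP^2$, and $\pi$ is bijective away from the node of the cubic.

Let $F$ be the proper transform of the fiber over the node. It has normal bundle $\cO(-1)^2$ and meets $E$ transversally at two points. A stable map over the node consists of $F$ and covers of the two exceptional lines it meets, of degrees $(1,1)$, $(2,0)$ or $(0,2)$. Each of the last two types is parametrized by a fiber $Y$ of the evaluation map $\Mbar_{0,1}(\PP^1,2)\to\PP^1$. This is a smooth proper rational orbifold surface, so $\chi(\cO_Y)=1$.

These two loci are open and closed. Indeed, their curves have local intersection numbers $-1$ and $1$ with $E$ at the two places, so nearby curves still meet $E$ at both places and lie over the node.

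A general map in either locus is unobstructed. Its normal sheaf modulo torsion restricts to $\cO\oplus\cO(-1)$ on both components. The section on $F$ smooths the node and the section on the double cover does not, so their values span the fiber at the node. The two loci have the expected dimension two, so they are classical local complete intersections. Being generically smooth, they are reduced, and hence isomorphic to $Y$.

The rest of $\wtil\bM$ is disjoint from $\cD$. By Theorem~\ref{thm:main}, the pushforward of its structure sheaf is a nonzero direct summand of $\cO_{\PP^2}$, hence equals $\cO_{\PP^2}$. Therefore
\[
\chi(\wtil\bM,\cO)=3,\qquad\chi(\bM,\cO)=\chi(\wtil\bM,\cO(\cD))=1 .
\]
So the direct $K$-theoretic analogue of Theorem~\ref{thm:LY} is false.
\end{exam}

\section{Variants of the derived blow-up formula}

\subsection{The vanishing formula}
For $M>0$ the master space has no Type I locus, and the comparison becomes a vanishing theorem.

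\begin{thm}\label{thm:vanishing}
For any smooth center $Z$, $M>0$ and $k\ge1$, we have
\[
R\pi_*\Bigl(\cO_{\wtil\bM}(\cD)\otimes\LL_1^{-\binom{M+1}2}\Bigr)=0\quad\text{on }\bM\setminus\Sigma.
\]
In particular, this complex vanishes everywhere if $Z$ is positive.
\end{thm}

\begin{proof}
Outside $\Sigma$, Lemma~\ref{lem:open} and Proposition~\ref{prop:restrict} give
$R\pi_*\cL\simeq\cP(\UII)\simeq\cP(\bW)\simeq\cP(\UI)=0$.
\end{proof}

\subsection{Virtual cycles}
The rank estimate in Lemma~\ref{lem:second} allows us to weaken the hypothesis of Theorem~\ref{thm:LY}.

\begin{thm}\label{thm:cycles}
For any smooth center $Z$, the identities \eqref{eq:cycle} and \eqref{eq:cyclevanishing} hold in $A_*(\Mbar_{0,k}(X,\beta)\setminus\Sigma)$.
\end{thm}

\begin{proof}
Assume first that $M=0$ or $k\ge1$. Virtual localization \cite{GP99,CKL17} gives
\[
p_*[\bW]^\vir=\sum_Fp_*\frac{[F]^\vir}{e^{\C^*}(N_F^\vir)},
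\]
where $F$ runs over the connected components of the fixed locus. The left side is polynomial in the equivariant parameter $t$. We restrict to the complement of $\Sigma$ and take the coefficient of $t^{-1}$.

A component of Type III or IV that does not map into $\Sigma$ has $\rk N_F^\vir\ge2$ by Lemma~\ref{lem:second}. Its term is therefore $O(t^{-2})$. On the Type II locus $\bF$, the virtual normal bundle has rank one and weight $-1/n$, so its inverse Euler class is $-n/t+O(t^{-2})$. By \eqref{eq:gerbe}, this locus contributes $-\pi_*[\wtil\bM]^\vir$. The Type I locus contributes $[\bM]^\vir$ if $M=0$, and is empty otherwise. This proves both identities.

Now let $M>0$ and $k=0$, so that $\deg\beta>0$. Forgetting the marking of a one-pointed map sends an excessive subcurve to an excessive subcurve. So the identity for $k=1$ holds over the complement of $\Sigma\subset\Mbar_{0,0}(X,\beta)$. Cap it with the pullback of the polarization of $X$ by the evaluation map, and forget the marking. By the divisor equation, the result is $\deg\beta$ times \eqref{eq:cyclevanishing}.
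\end{proof}

\appendix
\section{Local cohomology along attracting sets}

We prove the criterion used in Proposition~\ref{prop:restrict}. It is a version of the quantization theorems of \cite{Tel00,HL20} that keeps track of finite automorphisms.

Let $p:\bW\to\bM$ be a proper morphism of separated derived Deligne--Mumford stacks of finite type. Suppose that $\bW$ is quasi-smooth, that $\C^*$ acts on it over $\bM$, and that its truncation has an equivariant quasi-finite morphism to a projective space with linear action. Let $\cL$ be an equivariant line bundle. Let $F$ be a union of connected components of the fixed locus such that
\[
U=\{w\mid\textstyle\lim_{\lambda\to0}\lambda w\in F\}
\]
is open.

\begin{prop}\label{prop:local}
Suppose that for each fixed point $x\notin F$ there is a homomorphism from a diagonalizable group $\sH$ to the stabilizer of $x$ in $[\bW/\C^*]$, acting trivially on $p(x)$, such that $\sH\to\C^*$ is surjective with finite kernel. Suppose also that there is a monoid $Q$ of characters of $\sH$, whose nonzero elements have positive weight, such that
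\begin{itemize}
\item[(a)] every character in the cohomology of $T_x$ lies in $Q\cup(-Q)$;
\item[(b)] $\cL_x+\det T_x^-\notin Q$.
\end{itemize}
Then $(Rp_*\cL)^{\C^*}\to(R(p|_U)_*\cL)^{\C^*}$ is an isomorphism.
\end{prop}

\begin{proof}
The assertion is \'etale local on $\bM$. The hypotheses survive \'etale base change, because $\sH$ acts trivially on $p(x)$. So assume that $\bM$ is affine.

For $w\in\bW$, let $\mu_-(w)\le\mu_+(w)$ be the smallest and largest weights occurring in a vector that represents its image in the projective space. By quasi-finiteness, $w$ is fixed if and only if they agree. For an integer $c$, put
\[
\cS_c=\{\mu_-=c\}\ \subset\ \bW_c=\{\mu_-\le c\le\mu_+\}.
\]
Then $\bW_c$ is open, and $\cS_c$ is the closed subset of its points having a limit in $\bW_c$ as $\lambda\to0$. The open sets $U\cup\{\mu_-\le c\}$ form a finite filtration from $U$ to $\bW$, with successive differences $\cS_c\setminus U$. By excision, it suffices to show that
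\[
R\Gamma_{\cS_c\setminus U}(\bW_c,\cL)^{\C^*}=0 .
\]

On truncations, $\bW_c$ is proper and quasi-finite over the product of $\bM$ with a GIT semistable locus. Hence the truncation of $[\bW_c/\C^*]$ has a good moduli space $Y$. We show that the direct image of the local cohomology complex on $Y$ is zero. It is supported on the images of the fixed points $x\notin F$, so we work near such a point. Let $G$ be its stabilizer.

By \cite[Theorem 4.12]{AHR20}, a stack of finite type with affine diagonal and a good moduli space has the form $[\Spec R_0/G]$ over an \'etale neighborhood of the image of a closed point with stabilizer $G$. This quotient has no higher quasi-coherent cohomology. So its $G$-torsor extends over the derived thickening, giving a chart $[\Spec R/G]$ of $[\bW_c/\C^*]$. Since $G$ is reductive, generators and equations for $R$ can be chosen equivariantly and minimally at $x$. After shrinking $Y$, we may therefore assume the following.
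\begin{itemize}
\item By quasi-smoothness, $R$ is the Koszul complex of an equivariant map $V\to T^1$, where $V$ is a smooth affine $G$-variety with tangent space $T^0$ at $x$, and $T^i=H^i(T_x)$.
\item By Luna's fundamental lemma, $V$ is the base change of $T^0$ along an \'etale morphism to $T^0/\!/G$.
\item $\cL\cong\cO\otimes\cL_x$, and the chart does not meet $F$.
\end{itemize}

In this chart $\cS_c\setminus U=\cS_c$, and this set is cut out by the coordinates on $T^{0,-}$. The local cohomology of $\cO(T^0)$ along their zero locus is, up to shift,
\[
\Sym\bigl((T^{0,\ge0})^\vee\bigr)\otimes\Sym(T^{0,-})\otimes\det T^{0,-}.
\]
By (a), its characters lie in $\det T^{0,-}-Q$. The same holds for $V$ by flat base change over the ring of invariants. The Koszul factor is
\[
\textstyle\bigwedge(T^1)^\vee\cong\bigwedge(T^{1,\ge0})^\vee\otimes\bigwedge T^{1,-}\otimes(\det T^{1,-})^{-1},
\]
whose characters lie in $-\det T^{1,-}-Q$. Thus every character of $\sH$ in the local cohomology of $R\otimes\cL_x$ lies in $\cL_x+\det T_x^--Q$. By (b), none is trivial. There are no $\sH$-invariants, and hence no $G$-invariants.
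\end{proof}

\begin{thebibliography}{KMMP22}

\bibitem[AGV08]{AGV08} D. Abramovich, T. Graber and A. Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. 130 (2008).

\bibitem[AV02]{AV02} D. Abramovich and A. Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. 15 (2002).

\bibitem[AHR20]{AHR20} J. Alper, J. Hall and D. Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. 191 (2020).

\bibitem[AJT15]{AJT15} E. Andreini, Y. Jiang and H.-H. Tseng, \emph{Gromov--Witten theory of root gerbes I: structure of genus $0$ moduli spaces}, J. Differential Geom. 99 (2015).

\bibitem[CKL17]{CKL17} H.-L. Chang, Y.-H. Kiem and J. Li, \emph{Torus localization and wall crossing for cosection localized virtual cycles}, Adv. Math. 308 (2017).

\bibitem[CD23]{CD23} B. Chen and C.-Y. Du, \emph{On weighted-blowup formulae of genus zero orbifold Gromov--Witten invariants}, Compos. Math. 159 (2023).

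\bibitem[CDF26]{CDF26} Chen, Du and Fan, 2026; cited here through \cite[Section 1.1 and Remark 3.4]{LY26}.

\bibitem[Cos06]{Cos06} K. Costello, \emph{Higher genus Gromov--Witten invariants as genus zero invariants of symmetric products}, Ann. of Math. 164 (2006).

\bibitem[Gat01]{Gat01} A. Gathmann, \emph{Gromov--Witten invariants of blow-ups}, J. Algebraic Geom. 10 (2001).

\bibitem[GP99]{GP99} T. Graber and R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).

\bibitem[HL20]{HL20} D. Halpern-Leistner, \emph{Derived $\Theta$-stratifications and the $D$-equivalence conjecture}, arXiv:2010.01127.

\bibitem[Hu00]{Hu00} J. Hu, \emph{Gromov--Witten invariants of blow-ups along points and curves}, Math. Z. 233 (2000).

\bibitem[Iri23]{Iri23} H. Iritani, \emph{Quantum cohomology of blowups}, arXiv:2307.13555.

\bibitem[KMMP22]{KMMP22} D. Kern, E. Mann, C. Manolache and R. Picciotto, \emph{Derived moduli of sections and push-forwards}, arXiv:2210.11386.

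\bibitem[Lai09]{Lai09} H.-H. Lai, \emph{Gromov--Witten invariants of blow-ups along submanifolds with convex normal bundles}, Geom. Topol. 13 (2009).

\bibitem[LY26]{LY26} S. Lee and S. Yun, \emph{Blow-up formulas of Gromov--Witten invariants and virtual cycles under positivity conditions}, arXiv:2609.14553.

\bibitem[MR18]{MR18} E. Mann and M. Robalo, \emph{Brane actions, categorifications of Gromov--Witten theory and quantum $K$-theory}, Geom. Topol. 22 (2018).

\bibitem[Ols07]{Ols07} M. Olsson, \emph{(Log) twisted curves}, Compos. Math. 143 (2007).

\bibitem[RZ18]{RZ18} Y. Ruan and M. Zhang, \emph{The level structure in quantum $K$-theory and mock theta functions}, arXiv:1804.06552.

\bibitem[STV15]{STV15} T. Sch\"urg, B. To\"en and G. Vezzosi, \emph{Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes}, J. Reine Angew. Math. 702 (2015).

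\bibitem[Tel00]{Tel00} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).

\bibitem[Zha23]{Zha23} Y. Zhao, \emph{A generalized vanishing theorem for blow-ups of quasi-smooth stacks}, arXiv:2306.09672.

\end{thebibliography}

\end{document}
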